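\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\Law}{\operatorname{Law}}
\newcommand{\osc}{\operatorname{osc}}
\numberwithin{equation}{section}

\title[Contraction and ergodicity on networks]{Contraction and Ergodicity of \\ Multi-agent Systems on Arbitrary Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We study the long-time behavior of non-exchangeable diffusions on a torus. The interaction is bounded and measurable, and the network may be sparse, signed and directed. We show that the contraction coefficient of the $N$-agent semigroup in the Hamming--Wasserstein distance and the Lipschitz constant of the extended Vlasov flow differ by at most $Ce^{Ct}D^{-1/2}$, where $D$ is an effective degree and $C$ does not depend on $N$. Hence, at large degree, the agents are uniformly exponentially ergodic in this distance if and only if the Vlasov flow contracts exponentially. In that case the mean-field limit holds for all time, with the optimal error $D^{-1/2}$ per agent. No convexity, reversibility or weak coupling is assumed. For dense networks, the criterion is that the limiting graphon equation has a globally attracting, linearly stable steady state. For the noisy Kuramoto model, it gives the sharp threshold on all networks of large degree.
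\end{abstract}

\tableofcontents

\section{Introduction}

Mean-field equations on networks are used to predict long-time behavior: whether a population settles down, synchronizes or oscillates. Most theorems that justify them concern a bounded time interval. This article identifies exactly when the finite system forgets its initial state at a uniform rate, and shows that the mean-field equation is then valid forever.

Let $\T=\R/2\pi\Z$ and $[N]=\{1,\dots,N\}$. The agents $X_i\in\T^d$ solve
\begin{equation}\label{eqn:SDE}
\rd X_i=\mu_i(X_i)\,\rd t+\sum_{j\in[N]}w_{ij}\,\sigma_{ij}(X_i,X_j)\,\rd t+\sqrt2\,\rd B_i,\qquad i\in[N],
\end{equation}
with independent Brownian motions $B_i$. This is the model of Zhou \cite{Zhou}, with the factor $1/N$ absorbed into the weights and with positive noise, normalized by a change of time. Throughout, the coefficients are Borel functions with values in $\R^d$, and
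\begin{equation}\label{eqn:assumption}
|\mu_i|\le L,\qquad|\sigma_{ij}|\le L,\qquad w_{ii}=0,\qquad\sum_j|w_{ij}|\le1 .
\end{equation}
The constant $L$ may be large. The small parameter is
\[
\kappa=\max_{i}\sum_j\big(w_{ij}^2+w_{ji}^2\big).
\]
On a $D$-regular graph with weights $\pm1/D$ it equals $2/D$, however large $N$ is.

The extended Vlasov equation on the same network is
\begin{equation}\label{eqn:Vlasov}
\begin{gathered}
\partial_tf_i+\nabla\cdot\big((\mu_i+\beta_i[f])f_i\big)=\Delta f_i,\qquad f_i(t)\in\mathcal P(\T^d),\\
\beta_i[\gamma](z)=\sum_jw_{ij}\int\sigma_{ij}(z,y)\,\gamma_j(\rd y).
\end{gathered}
\end{equation}

\subsection{A first result: ergodicity of the agents and stability of the limit}

Let $P_t$ be the Markov semigroup of \eqref{eqn:SDE}. We write $x^{i\leftarrow z}$ for the configuration $x$ with its $i$-th entry replaced by $z$. We write $\|\gamma\|$ for the total variation norm of a measure, so that $\frac12\|p-q\|\le1$ for probability measures.

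\begin{defi}[\textbf{Contraction coefficients}]\label{defi:coefficients}
Positive numbers $\theta=(\theta_i)_{i\in[N]}$ are admissible if $\sum_i\theta_i|w_{ij}|\le2\theta_j$ for all $j$. Fix such a $\theta$ and put $|\theta|=\sum_i\theta_i$. For bounded Borel $F$ and probability measures $p,q$ on $(\T^d)^N$, define
\begin{gather*}
[F]=\max_i\ \theta_i^{-1}\sup_{x,z}|F(x^{i\leftarrow z})-F(x)|,\qquad
\W(p,q)=\sup_{[F]\le1}\int F\,\rd(p-q),\\
\alpha(t)=\sup_{[F]\le1}[P_tF].
\end{gather*}
For $f,g\in\mathcal P(\T^d)^N$, put $\dd(f,g)=\frac12\sum_i\theta_i\|f_i-g_i\|$. Let $\bar\alpha(t)$ be the Lipschitz constant, for $\dd$, of the solution map $f(0)\mapsto f(t)$ of \eqref{eqn:Vlasov}.
\end{defi}

When $\theta\equiv1$, the distance $\W$ is the Wasserstein distance for the Hamming metric, which counts the agents on which two configurations differ. The number $\alpha(t)$ is the best constant in $\W(pP_t,qP_t)\le\alpha(t)\W(p,q)$. Other choices of $\theta$ will give estimates for individual agents.

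\begin{thm}[\textbf{Main result, qualitative form}]\label{thm:first}
Consider a sequence of systems \eqref{eqn:SDE}, indexed by $n$, with the same $d$ and $L$, with $\sum_i|w_{ij}|\le1$ for all $j$, and with $\kappa_n\to0$. Take $\theta\equiv1$. The following are equivalent:
\begin{itemize}
\item[(a)] There are $C,\lambda>0$ such that $\alpha_n(t)\le Ce^{-\lambda t}$ for all $t\ge0$ and all large $n$.
\item[(b)] There are $C,\lambda>0$ such that $\bar\alpha_n(t)\le Ce^{-\lambda t}$ for all $t\ge0$ and all large $n$.
\item[(c)] $\limsup_n\bar\alpha_n(T)<1$ for some $T>0$.
\end{itemize}
If they hold, the $n$-th system mixes in total variation in time $O(\log N_n)$. Moreover, for independent (for instance deterministic) initial states with laws $f_i(0)$, and all large $n$,
\[
\sup_{t\ge0}\ \frac1{N_n}\W\Big(\Law X(t),\bigotimes_if_i(t)\Big)\le C\sqrt{\kappa_n}.
\]
\end{thm}

The quantitative statements are Theorems~\ref{thm:comparison} and~\ref{thm:all_times}. Theorem~\ref{thm:criterion} reduces condition (b) to properties of a steady state.

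\subsection{Summary of key innovations}

\begin{itemize}
\item \textbf{(An exact criterion).} The coefficient $\alpha$ involves all Lipschitz functions of all $N$ agents, whereas $\bar\alpha$ involves only one-agent laws. We prove that they agree up to a vanishing error, with no multiplicative loss. This is why the result reaches the mean-field threshold.

\item \textbf{(Networks and kernels).} We assume no density, expansion or symmetry of the network, and no relation between $N$ and the degree. The kernels need not be continuous. For positive noise and long times, this addresses three questions raised in \cite{Zhou}: explicit rates, sparse weights, and rough coefficients in any dimension.

\item \textbf{(Keeping the signs).} A pathwise coupling adds up the absolute values of the influences between agents, and so needs weak interaction. We follow the signed influence of one agent on an arbitrary observable, averaged over the other agents. It nearly solves the adjoint of the linearized Vlasov equation. There are two reasons. One agent can be exchanged with an independent copy at a cost $O(\sqrt\kappa)$ in total variation. Also, the influence is a bounded semimartingale, so its quadratic variation is bounded independently of $N$.
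\end{itemize}

\subsection{Many-particle systems}

On the complete graph, time-uniform estimates are known under convexity or smallness assumptions \cite{DEGZ,Eberle,LL}. For gradient systems they are tied to uniform logarithmic Sobolev inequalities \cite{DGPS}. Bauerschmidt, Bodineau and Dagallier \cite{BBD} derive such inequalities from a condition on the free energy, also on random graphs of large degree. Their argument uses reversibility.

The idea of obtaining uniform estimates from the stability of the limit flow appears in the work of Mischler and Mouhot \cite{MM}. The closest result to ours is due to Delarue and Tse \cite{DT}. On the torus, they deduce a uniform $O(1/N)$ error for smooth functionals of the empirical measure from exponential decay of the linearized equation. We do not recover that weak rate. We estimate the full joint law, obtain ergodicity of the finite system, and prove a converse. To our knowledge, Theorem~\ref{thm:first} is new even on the complete graph.

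Contraction in the Hamming--Wasserstein distance goes back to Dobrushin \cite{Dobrushin}. That it suffices to check it at one scale is the principle behind the constructive criteria of \cite{DS,MS} and behind path coupling \cite{BD}. Our contribution is to compute the coefficient at that scale.

\subsection{Non-exchangeable systems}

Jabin, Poyato and Soler \cite{JPS} proved the mean-field limit for weights with bounded row and column sums and vanishing entries. For dense weights on $\T$ and smooth kernels, Zhou \cite{Zhou} proved convergence of the empirical data in a bi-coupling distance, and noted that the underlying bound grows roughly doubly exponentially in time. Sharper information on bounded intervals is given in \cite{Grass,LYZ,SY}.

Delattre, Giacomin and Lu\c con \cite{DGL} pointed out that the long-time behavior on a graph can differ from that of the limit. Time-uniform bounds were obtained by Bayraktar and Wu \cite{BW} under a dissipativity assumption, and by Lacker, Yeung and Zhou \cite{LYZ} at high temperature. Coppini \cite{Coppini} reached very long times for the Kuramoto model on graphs close to the complete graph in a cut-type norm. We know of no earlier result that covers the whole stable regime on general networks.

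\subsection{Some conventions}

Unless stated otherwise, $C$ depends only on $d$ and $L$, and $C_T$ denotes a quantity of the form $Ce^{CT}$. We write $\langle\phi,\gamma\rangle=\int\phi\,\rd\gamma$. If $\gamma$ has total mass zero, then $|\langle\phi,\gamma\rangle|\le\frac12\osc(\phi)\|\gamma\|$.

Let $b_i(x)$ be the drift in \eqref{eqn:SDE}, and let $b_i^f(t,z)=\mu_i(z)+\beta_i[f(t)](z)$. Both are bounded by $2L$. A \emph{Vlasov particle of type $i$} is a solution of $\rd Y=b_i^f(t,Y)\rd t+\sqrt2\,\rd B$. Equation \eqref{eqn:Vlasov} means that such a particle has law $f_i(t)$ when it starts from $f_i(0)$.

We use the following classical facts.
\begin{itemize}
\item An SDE with bounded Borel drift and nondegenerate additive noise has a unique strong solution \cite{Veretennikov}, whose law is given by Girsanov's formula.

\item For smooth terminal data, the backward equation has a solution in $W^{1,2}_p$ for all $p<\infty$, with bounded continuous gradient. It\^o's formula holds for such functions along processes with bounded drift and the same diffusion matrix \cite{Krylov1,Krylov2}. Thus, if $F$ is smooth, $G_t=P_{T-t}F$, and $\rd Z=a\,\rd t+\sqrt2\,\rd B$ with $a$ bounded and adapted, then
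\begin{equation}\label{eqn:Ito}
\rd G_t(Z)=\sum_k\big(a_k-b_k(Z)\big)\cdot\nabla_kG_t(Z)\,\rd t+\sqrt2\sum_k\nabla_kG_t(Z)\cdot\rd B_k .
\end{equation}

\item (Gr\"onwall's lemma \cite[Section 7.1]{Henry}.) Let $u\ge0$ be locally integrable with $u(t)\le a(t)+C\int_0^t(t-s)^{-1/2}u(s)\,\rd s$, where $a(t)=a_0$ or $a(t)=a_0t^{-1/2}$. Then $u(t)\le C_t\,a(t)$.
\end{itemize}
Test functions may always be taken smooth. Indeed, heat kernel regularization does not increase $[F]$ and converges almost everywhere, and all laws at positive times have densities.

\subsection{Main result}

\begin{thm}[\textbf{Main result, comparison}]\label{thm:comparison}
Under \eqref{eqn:assumption}, for all admissible $\theta$ and all $t\ge0$,
\[
|\alpha(t)-\bar\alpha(t)|\le Ce^{Ct}\sqrt\kappa ,
\]
where $C$ depends only on $d$ and $L$.
\end{thm}

\begin{thm}[\textbf{Main result, all times}]\label{thm:all_times}
Suppose that one of $\alpha(t)$, $\bar\alpha(t)$ is at most $C_0e^{-\lambda t}$ for all $t\ge0$, where $\lambda>0$. There are $\kappa_0,C_1>0$, depending only on $d,L,C_0,\lambda$, such that the following hold if $\kappa\le\kappa_0$.
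\begin{itemize}
\item (Contraction). Both coefficients are at most $(C_0+1)e^{-\lambda_\kappa t}$, where $\lambda_\kappa=\lambda-C_1/|\log\kappa|\ge\lambda/2$.
\item (Ergodicity). For the invariant measure $\pi$ of \eqref{eqn:SDE} and any initial law,
\[
\W(\Law X(t),\pi)\le(C_0+1)\,|\theta|\,e^{-\lambda_\kappa t}.
\]
\item (Mean-field limit). For any initial law, any solution $f$ of \eqref{eqn:Vlasov} and all $t\ge0$,
\[
\W\Big(\Law X(t),\bigotimes_if_i(t)\Big)\le\alpha(t)\,\W\Big(\Law X(0),\bigotimes_if_i(0)\Big)+C_1|\theta|\sqrt\kappa .
\]
\end{itemize}
\end{thm}

If $\theta_i\ge1$ on a set $I$ of agents, then $\W$ dominates the total variation distance between the marginals on $I$, since an indicator function of $x_I$ has $[F]\le1$. The order $\sqrt\kappa$ in the last estimate is optimal (Remark~\ref{rmk:optimal}).

We next express the hypothesis through a steady state. Besides finite networks, we allow labels $\xi\in[0,1]$ and a measurable kernel $|w|\le1$. The \emph{graphon equation} is \eqref{eqn:Vlasov} with common coefficients $\mu,\sigma$ and
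\[
\beta_\xi[\gamma](z)=\int_0^1w(\xi,\zeta)\int\sigma(z,y)\,\gamma_\zeta(\rd y)\,\rd\zeta .
\]
For a family of measures $\gamma$, let $\|\gamma\|_1$ be $\sum_i\theta_i\|\gamma_i\|$ or $\int_0^1\|\gamma_\xi\|\,\rd\xi$, and let $\|\gamma\|_\infty$ be the (essential) supremum of the norms.

\begin{defi}[\textbf{Stable steady state}]\label{defi:stable}
A steady state $f^*$ is stable, with data $(\eta,C_0,\lambda)$, if the following hold.
\begin{itemize}
\item[(G)] Every solution satisfies $\|f(t)-f^*\|_\infty\le\eta(t)$, where $\eta(t)\downarrow0$ as $t\to\infty$.
\item[(L)] Every solution of $\partial_t\gamma+\nabla\cdot(b^{f^*}\gamma+f^*\beta[\gamma])=\Delta\gamma$ whose components have mass zero satisfies $\|\gamma(t)\|_1\le C_0e^{-\lambda t}\|\gamma(0)\|_1$, where $\lambda>0$.
\end{itemize}
\end{defi}

\begin{thm}[\textbf{Criterion by steady states}]\label{thm:criterion}
\leavevmode
\begin{itemize}
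\item[(1)] If \eqref{eqn:Vlasov} has a stable steady state, then $\bar\alpha(t)\le C_1e^{-\lambda't}$ for every $0<\lambda'<\lambda$, with $C_1$ depending only on $d,L,\eta,C_0,\lambda,\lambda'$.
\item[(2)] Let $\mu_i=\mu$, let $\sigma_{ij}=\sigma$ be continuous, and let $w_{ij}=w^N_{ij}/N$ with $|w^N_{ij}|\le1$. Suppose that the step kernels $w^N$ converge to $w$ in cut norm. Then the conditions of Theorem~\ref{thm:first} hold if and only if the graphon equation for $w$ has a stable steady state. In that case $\sup_{t\ge0}\|f^N(t)-f(t)\|_1\to0$, uniformly in the initial data, where $f^N$ and $f$ are the solutions for $w^N$ and $w$ with the same step initial data.
\end{itemize}
\end{thm}

For $w\equiv1$, stability reduces to global attraction and linear stability for the ordinary McKean--Vlasov equation (Remark~\ref{rmk:examples}). On sparse networks, the criterion gives the following sharp result.

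\begin{cor}[\textbf{The Kuramoto threshold}]\label{cor:Kuramoto}
Let $d=1$, $\mu_i=\omega_i$ with $|\omega_i|\le\Omega$, and $\sigma_{ij}(x,y)=K\sin(y-x+a_{ij})$ with arbitrary phase lags $a_{ij}$. Let $0\le K<2$ and $0<\lambda<1-K/2$. There are $C,\kappa_0>0$, depending only on $K,\Omega,\lambda$, such that on every network with $\kappa\le\kappa_0$, for all $I\subset[N]$, all $t\ge0$ and all independent initial states with laws $f_i(0)$,
\[
\|\Law X_I(t)-\pi_I\|\le C|I|e^{-\lambda t},\qquad
\Big\|\Law X_I(t)-\bigotimes_{i\in I}f_i(t)\Big\|\le C|I|\sqrt\kappa .
\]
If $K>2$ and $\omega_i=a_{ij}=0$, then along every sequence of stochastic matrices with $\kappa\to0$, the first bound fails for all fixed $C,\lambda>0$, even for $|I|=1$.
\end{cor}

\begin{rmk}
The tree observables of \cite{Zhou} are controlled for all time. Let the column sums be at most one and $\theta\equiv1$. For an oriented tree on $k$ vertices and $|\varphi|\le1$, the function
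\[
F(x)=\sum_{l\in[N]^k}\ \prod_{\text{edges }(a,b)}w_{l_al_b}\ \varphi(x_{l_1},\dots,x_{l_k})
\]
has $[F]\le2k$. Let $m(t)$ be its mean under $\bigotimes_if_i(t)$. Apply Theorem~\ref{thm:all_times} to $|F-m(t)|$, and use the Efron--Stein inequality under the product measure. For independent initial states, this gives
\[
\sup_{t\ge0}\ N^{-1}\E|F(X(t))-m(t)|\le2k\big(C_1\sqrt\kappa+N^{-1/2}\big).
\]
\end{rmk}

\subsection{Organization of the article}

Section~\ref{sec:picture} states the estimates we need and deduces Theorems~\ref{thm:first}, \ref{thm:comparison} and~\ref{thm:all_times} from them. The estimates are proved in Section~\ref{sec:technical}. Appendix~\ref{sec:steady} concerns steady states, and contains the proofs of Theorem~\ref{thm:criterion} and Corollary~\ref{cor:Kuramoto}.

\section{The whole picture and the proof of Theorem~\ref{thm:comparison}}\label{sec:picture}

\subsection{A priori bounds}

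The first two lemmas are standard.

\begin{lem}[\textbf{One particle}]\label{lem:one}
Let $Q_{s,t}$ be the transition operators of $\rd Y=v(t,Y)\rd t+\sqrt2\,\rd B$ on $\T^d$, where $|v|\le2L$. There is $\lambda_0=\lambda_0(d,L)>0$ such that
\[
\osc(Q_{s,t}\phi)+(t-s)^{1/2}\|\nabla Q_{s,t}\phi\|_\infty\le Ce^{-\lambda_0(t-s)}\osc(\phi).
\]
By duality, for measures $\gamma$ of mass zero and vector measures $J$,
\[
\|Q_{s,t}^*\gamma\|\le Ce^{-\lambda_0(t-s)}\|\gamma\|,\qquad
\|Q_{s,t}^*\nabla\cdot J\|\le C(t-s)^{-1/2}e^{-\lambda_0(t-s)}\|J\|.
\]
\end{lem}

\begin{lem}[\textbf{The Vlasov flow}]\label{lem:flow}
Equation \eqref{eqn:Vlasov} has a unique solution for all initial data. Any two solutions satisfy
\[
\sum_i\theta_i\sup_{t\le T}\|g_i(t)-f_i(t)\|\le C_T\,\dd(f(0),g(0)).
\]
\end{lem}

The next bound holds for the full system, with constants independent of $N$.

\begin{lem}[\textbf{Gradient bound}]\label{lem:gradient}
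For $t>0$ and all $j$,
\[
\|\nabla_jP_tF\|_\infty\le C_t\,t^{-1/2}\theta_j[F],\qquad[P_tF]\le C_t[F].
\]
\end{lem}

\subsection{Exchanging one agent}

Fix a solution $f$ of \eqref{eqn:Vlasov}, and let $X$ solve \eqref{eqn:SDE} with initial law $\bigotimes_if_i(0)$. The error in the field felt by agent $i$ at the point $z$ is
\[
\Xi_i(t,z)=b_i\big(X(t)^{i\leftarrow z}\big)-b_i^f(t,z)=\sum_jw_{ij}\sigma_{ij}(z,X_j(t))-\beta_i[f(t)](z).
\]
It is bounded by $2L$ and does not involve $X_i(t)$. Let $Y_i$ be a Vlasov particle of type $i$, started from $f_i(0)$ and independent of $X$.

\begin{lem}[\textbf{Exchange lemma}]\label{lem:exchange}
For all $i$, $z$ and $t$,
\[
\|\Xi_i(t,z)\|_{L^2}+\big\|\Law X(t)-\Law\big(X(t)^{i\leftarrow Y_i(t)}\big)\big\|\le C_t\sqrt\kappa .
\]
\end{lem}

The second term compares laws of the \emph{whole} system. The law of $X(t)$ may be almost singular with respect to $\bigotimes_if_i(t)$, and yet each agent is nearly independent of all the others together. The proof is in the spirit of the cavity method.

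\subsection{Influences and the adjoint equation}

Fix $T>0$ and a smooth $F$ with $[F]\le1$, and put $G_t=P_{T-t}F$. With $f$ and $X$ as above, define the \emph{mean influence} of agent $j$ by
\begin{equation}\label{eqn:V}
V_j(t,z)=\E\big[G_t(X(t)^{j\leftarrow z})-G_t(X(t))\big].
\end{equation}
The expectation is taken under the true dynamics. We know nothing about the terminal values $V_j(T,\cdot)$ except that their oscillations are at most $\theta_j$, and this will be enough.

\begin{prop}[\textbf{Approximate duality}]\label{prop:duality}
Let $g$ be another solution of \eqref{eqn:Vlasov}, and put $\gamma=g-f$ and $\varepsilon=\dd(f(0),g(0))$. Then
\[
\Big|\sum_j\langle V_j(T),\gamma_j(T)\rangle-\sum_j\langle V_j(0),\gamma_j(0)\rangle\Big|\le C_T\sqrt\kappa\,\varepsilon+\frac{C_T}{\min_i\theta_i}\,\varepsilon^2 .
\]
\end{prop}

\subsection{Proving the main results}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
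Both coefficients equal $1$ at time zero, so fix $T>0$.

We first bound $\alpha(T)$. Take a smooth $F$ with $[F]\le1$, a configuration $x$, an index $j$ and a point $z\ne x_j$. Let $f_i(0)=\delta_{x_i}$ for all $i$. Let $g(0)$ differ from $f(0)$ only in $g_j(0)=(1-s)\delta_{x_j}+s\delta_z$, so that $\varepsilon=s\theta_j$. Since $X(0)=x$,
\[
\sum_i\langle V_i(0),\gamma_i(0)\rangle=s\big(P_TF(x^{j\leftarrow z})-P_TF(x)\big).
\]
Since $\osc V_i(T)\le\theta_i$,
\[
\Big|\sum_i\langle V_i(T),\gamma_i(T)\rangle\Big|\le\dd(f(T),g(T))\le\bar\alpha(T)\,s\theta_j .
\]
Apply Proposition~\ref{prop:duality}, divide by $s\theta_j$ and let $s\to0$. This gives $\alpha(T)\le\bar\alpha(T)+C_T\sqrt\kappa$.

For the other inequality, let $f,g$ be any two solutions. Take $F(x)=\sum_i\theta_i\phi_i(x_i)$ with smooth $\phi_i:\T^d\to[0,1]$. Then $V_i(T)=\theta_i\phi_i$ up to a constant, and $\osc V_i(0)\le\theta_i\alpha(T)$. Apply Proposition~\ref{prop:duality} and take the supremum over the $\phi_i$:
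\[
\dd(f(T),g(T))\le\big(\alpha(T)+C_T\sqrt\kappa\big)\varepsilon+\frac{C_T}{\min_i\theta_i}\varepsilon^2 .
\]
Divide the segment from $f(0)$ to $g(0)$ into $m$ equal parts, apply this bound to each part, and let $m\to\infty$. The quadratic term disappears, and $\bar\alpha(T)\le\alpha(T)+C_T\sqrt\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all_times}]
The coefficients coincide when $\kappa=0$, so assume $\kappa>0$. Let $C_*$ be the constant of Theorem~\ref{thm:comparison}, and define $T$ by $C_*e^{(C_*+\lambda)T}\sqrt\kappa=1$. For small $\kappa$, the time $T$ is positive and comparable to $|\log\kappa|$. On $[0,T]$, both coefficients are at most $(C_0+1)e^{-\lambda t}$. Both are submultiplicative in $t$, so for all $t\ge0$ they are at most $(C_0+1)^{1+t/T}e^{-\lambda t}$. This proves the first assertion.

An invariant measure $\pi$ exists because the state space is compact and the semigroup is Feller. Since $\W\le|\theta|$, we get $\W(pP_t,\pi)\le\alpha(t)|\theta|$ for every $p$. This proves the second assertion and the uniqueness of $\pi$.

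For the third, it suffices by the triangle inequality to treat $\Law X(0)=\bigotimes_if_i(0)$. Let $\bar X=(\bar X_i)$ consist of independent Vlasov particles with laws $f_i(t)$. Given $\bar X_i$, the difference $b_i(\bar X)-b_i^f(s,\bar X_i)$ is a sum of independent centered terms, so its $L^2$ norm is at most $L\sqrt\kappa$. Apply \eqref{eqn:Ito} to $Z=\bar X$. For smooth $F$ with $[F]\le1$, it gives
\[
\big|\E F(\bar X(t))-\E F(X(t))\big|\le L\sqrt\kappa\sum_i\int_0^t\|\nabla_iP_rF\|_\infty\,\rd r .
\]
By Lemma~\ref{lem:gradient}, the integrand is at most $C\theta_ir^{-1/2}$ for $r\le1$, and at most $C\theta_i\alpha(r-1)$ for $r\ge1$. So the integral is at most $C_1\theta_i$, uniformly in $t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:first}]
Theorem~\ref{thm:all_times} gives the equivalence of (a) and (b), and the two consequences. Clearly (b) implies (c). The converse follows from submultiplicativity and the bound $\bar\alpha(t)\le C_t$ of Lemma~\ref{lem:flow}.
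\end{proof}

\subsection{Conclusions and perspectives}

At large degree, uniform ergodicity in $\W$ is decided by the Vlasov flow alone. We close with three comments on the scope of this statement.

\begin{itemize}
\item Some global hypothesis is needed for the mean-field limit to hold at all times. Suppose its error in $\W$ is at most $\epsilon|\theta|$ for all times and all product initial laws. The finite system is ergodic for fixed $N$, so any two Vlasov solutions satisfy $\limsup_{t\to\infty}\dd(f(t),g(t))\le2\epsilon|\theta|$.

\item The criterion is finer than the bi-coupling limit of \cite{Zhou}, which identifies fractionally isomorphic kernels. The constant kernel $1/2$ and the complete bipartite kernel are fractionally isomorphic. For repulsive Kuramoto interaction, the first is always stable and the second need not be (Remark~\ref{rmk:examples}).

\item We do not estimate the lifetime of states that are only locally stable, which should depend on the expansion of the network. The method also needs nondegenerate noise and bounded kernels.
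\end{itemize}

\section{Proof of the technical results}\label{sec:technical}

\subsection{A priori bounds}

\begin{proof}[Proof of Lemma~\ref{lem:one}]
Duhamel's formula with respect to the heat semigroup gives
\[
\|\nabla Q_{s,t}\phi\|_\infty\le C(t-s)^{-1/2}\osc(\phi)+C\int_s^t(r-s)^{-1/2}\|\nabla Q_{r,t}\phi\|_\infty\,\rd r .
\]
Gr\"onwall's lemma yields the gradient bound for $t-s\le1$. By Girsanov's formula and the Cauchy--Schwarz inequality, $Q_{s,s+1}\mathbf 1_A\ge c|A|^2$ everywhere, where $|A|$ is the normalized volume and $c=c(d,L)>0$. Either $A$ or its complement has volume at least $1/2$, so $\osc(Q_{s,s+1}\mathbf 1_A)\le1-c/4$. Hence $Q_{s,s+1}$ contracts oscillations by this factor. The two bounds and the semigroup property give the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
The difference $\gamma=g-f$ solves
\begin{equation}\label{eqn:difference}
\partial_t\gamma_i+\nabla\cdot\big(b_i^f\gamma_i+g_i\beta_i[\gamma]\big)=\Delta\gamma_i .
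\end{equation}
Let $a_i(t)=\sup_{s\le t}\|\gamma_i(s)\|$. Duhamel's formula for the drift $b_i^f$ and Lemma~\ref{lem:one} give
\[
a_i(t)\le a_i(0)+C\int_0^t(t-s)^{-1/2}\sum_j|w_{ij}|a_j(s)\,\rd s .
\]
Multiply by $\theta_i$, sum, and use admissibility and Gr\"onwall's lemma. This proves the estimate and uniqueness. The same inequality, applied to successive Picard iterates, proves existence.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gradient}]
Let $F$ be smooth, and put $\Gamma(t)=\max_k\theta_k^{-1}\|\nabla_kP_tF\|_\infty$, which is locally bounded. Fix $T,x,j,z,z'$. Let $Y,Y'$ be driftless Brownian motions with generator $\Delta$, started at $z,z'$ and coupled by reflection \cite{LR}. They coincide after their meeting time $\tau$, and
\[
\Pb(\tau>t)\le C|z-z'|t^{-1/2}.
\]
For $k\ne j$, let $\rd Z_k=b_k(Z^{j\leftarrow Y})\rd t+\sqrt2\,\rd B_k$ with $Z_k(0)=x_k$, where the $B_k$ are independent of $Y$.

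Apply \eqref{eqn:Ito} to $Z^{j\leftarrow Y}$ and to $Z^{j\leftarrow Y'}$, and subtract. The drift terms cancel after $\tau$. Before $\tau$, for each of the two processes, $|a_j-b_j|\le2L$ and $|a_k-b_k|\le2L|w_{kj}|$ for $k\ne j$. By admissibility, the drift terms are at most $C\theta_j\Gamma(T-t)$. Hence
\begin{multline*}
\theta_j^{-1}\big|P_TF(x^{j\leftarrow z})-P_TF(x^{j\leftarrow z'})\big|\\
\le[F]\,\Pb(\tau>T)+C\int_0^T\Pb(\tau>t)\,\Gamma(T-t)\,\rd t .
\end{multline*}
Dividing by $|z-z'|$ gives $\Gamma(T)\le C[F]T^{-1/2}+C\int_0^Tt^{-1/2}\Gamma(T-t)\rd t$, and Gr\"onwall's lemma gives the first bound. Estimating the probabilities by $1$ then gives the second.
\end{proof}

\subsection{Exchanging one agent}

\begin{proof}[Proof of Lemma~\ref{lem:exchange}]
Define the bounded nondecreasing functions
\[
\rho_0(t)=\sup_{s\le t,\,i,\,z}\|\Xi_i(s,z)\|_{L^2},\qquad
\rho_1(t)=\sup_{s\le t,\,i}\|\Xi_i(s,X_i(s))\|_{L^2}.
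\]

\emph{Step 1: the field at a fixed point.} Let $\phi_j$ be smooth with $|\phi_j|\le L$. Put $u_j(s)=Q^j_{s,t}\phi_j$, where $Q^j$ corresponds to the drift $b_j^f$. It\^o's formula gives
\[
\phi_j(X_j(t))-\langle\phi_j,f_j(t)\rangle=M_j+\int_0^t\Xi_j(s,X_j(s))\cdot\nabla u_j(s,X_j(s))\,\rd s,
\]
where
\[
M_j=u_j(0,X_j(0))-\langle u_j(0),f_j(0)\rangle+\sqrt2\int_0^t\nabla u_j(s,X_j(s))\cdot\rd B_j .
\]
The $M_j$ are pairwise orthogonal, because the initial states and the noises are independent. They are bounded by $C$, because the other two terms in the identity are, by Lemma~\ref{lem:one}. Multiply the identity by $w_{ij}$ and sum over $j$. The $L^2$ norm of $\sum_jw_{ij}M_j$ is at most $C\sqrt\kappa$. By approximation, we may take for $\phi_j$ a component of $\sigma_{ij}(z,\cdot)$; at $t=0$ we use independence directly. Therefore
\begin{equation}\label{eqn:rho0}
\rho_0(t)\le C\sqrt\kappa+C\int_0^t(t-s)^{-1/2}\rho_1(s)\,\rd s .
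\end{equation}

\emph{Step 2: the exchange.} Let $\mathsf P$ be the law of $(X,Y_i)$ on $[0,t]$, and let $\mathsf P'$ be the law of $(X^{i\leftarrow Y_i},X_i)$. Both are diffusions on $(\T^d)^{N+1}$, with the same initial law and the same diffusion matrix. At a point $(x,y)$, their drifts are as follows:
\[
\begin{array}{c|ccc}
&x_k\ (k\ne i)&x_i&y\\ \hline
\mathsf P&b_k(x)&b_i(x)&b_i^f(s,y)\\
\mathsf P'&b_k(x^{i\leftarrow y})&b_i^f(s,x_i)&b_i(x^{i\leftarrow y})
\end{array}
\]
The differences in the first column have squared sum at most $4L^2\kappa$. Under $\mathsf P$, the other two differences are $\Xi_i(s,X_i)$ and $-\Xi_i(s,Y_i)$. Since $Y_i$ is independent of $X$, Girsanov's formula bounds the relative entropy by
\begin{equation}\label{eqn:entropy}
H(\mathsf P\,|\,\mathsf P')\le\frac14\int_0^t\big(4L^2\kappa+\rho_1(s)^2+\rho_0(s)^2\big)\,\rd s .
\end{equation}
For bounded $\psi$, the triangle inequality and the bound of the squared Hellinger distance by the entropy give
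\[
\|\psi\|_{L^2(\mathsf P)}\le\|\psi\|_{L^2(\mathsf P')}+\|\psi\|_\infty H(\mathsf P\,|\,\mathsf P')^{1/2}.
\]
Take $\psi=b_i(x)-b_i^f(t,x_i)$, evaluated at time $t$. It equals $\Xi_i(t,X_i)$ for the first process and $\Xi_i(t,Y_i)$ for the second. So $\rho_1(t)$ is at most $\rho_0(t)$ plus $2L$ times the square root of the right side of \eqref{eqn:entropy}.

\emph{Step 3: conclusion.} With \eqref{eqn:rho0}, the sum $\rho=\rho_0+\rho_1$ satisfies
\[
\rho(t)\le C\sqrt{\kappa(1+t)}+C\int_0^t(t-s)^{-1/2}\rho(s)\,\rd s+C\Big(\int_0^t\rho(s)^2\,\rd s\Big)^{1/2}.
\]
In the norm $\sup_te^{-at}|\cdot|$, each integral term is at most $Ca^{-1/2}$ times the norm of $\rho$. Choosing $a=a(d,L)$ large gives $\rho(t)\le C_t\sqrt\kappa$. The bound on the laws follows from \eqref{eqn:entropy} and Pinsker's inequality.
\end{proof}

\subsection{Influences and the adjoint equation}

\begin{proof}[Proof of Proposition~\ref{prop:duality}]
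By Lemma~\ref{lem:gradient}, for $t<T$ and all $k$,
\begin{equation}\label{eqn:G}
[G_t]\le C_T,\qquad\|\nabla_kG_t\|_\infty\le\theta_k\Gamma_t,\qquad\Gamma_t=C_T(T-t)^{-1/2}.
\end{equation}
Also $\nabla V_j(t,z)=\E\,\nabla_jG_t(X(t)^{j\leftarrow z})$. We omit the time variable where it is clear.

\emph{Step 1: an exact identity.} Fix $j$. Let $Y$ be independent of $X$ and solve
\[
\rd Y=\big(b_j^f+v\big)(t,Y)\,\rd t+\sqrt2\,\rd B',
\]
where $v$ is bounded and deterministic. Put $H_t=G_t(X^{j\leftarrow Y})-G_t(X)$. Applying \eqref{eqn:Ito} to $X^{j\leftarrow Y}$ and to $X$ gives
\begin{equation}\label{eqn:H}
\rd H_t=\big(v(t,Y)\cdot\nabla_jG_t(X^{j\leftarrow Y})-D_j(t,Y)\big)\,\rd t+\rd M_t .
\end{equation}
Here
\begin{multline*}
D_j(t,y)=\sum_iw_{ij}\big(\sigma_{ij}(X_i,y)-\sigma_{ij}(X_i,X_j)\big)\cdot\nabla_iG_t(X^{j\leftarrow y})\\
+\Xi_j(t,y)\cdot\nabla_jG_t(X^{j\leftarrow y}),
\end{multline*}
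and $M$ is a martingale with $M_0=0$ and
\[
\rd\langle M\rangle_t\ge2\sum_{i\ne j}\big|\nabla_iG_t(X^{j\leftarrow Y})-\nabla_iG_t(X)\big|^2\,\rd t .
\]

By independence, $\E H_t=\langle V_j(t),\Law Y(t)\rangle$. Take expectations in \eqref{eqn:H} twice: first with $v=\beta_j[\gamma]$ and $Y(0)\sim g_j(0)$, then with $v=0$ and $Y(0)\sim f_j(0)$. The difference is
\begin{multline}\label{eqn:exact}
\langle V_j(T),\gamma_j(T)\rangle-\langle V_j(0),\gamma_j(0)\rangle\\
=\int_0^T\Big(\langle\beta_j[\gamma]\cdot\nabla V_j,g_j\rangle-\langle\E D_j(t,\cdot),\gamma_j\rangle\Big)\,\rd t .
\end{multline}

\emph{Step 2: the quadratic variation.} Let $v=0$ and let $Y$ start at any point $z$. By \eqref{eqn:G} and admissibility, $|H_t|\le C_T\theta_j$ and $|D_j|\le C\theta_j\Gamma_t$. So \eqref{eqn:H} gives $|M_T|\le C_T\theta_j$, and therefore
\begin{equation}\label{eqn:QV}
\E\int_0^T\sum_{i\ne j}\big|\nabla_iG_t(X^{j\leftarrow Y})-\nabla_iG_t(X)\big|^2\,\rd t\le C_T\theta_j^2 .
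\end{equation}
The sum has $N-1$ terms, but the bound does not depend on $N$.

\emph{Step 3: the adjoint term and the remainder.} Write
\[
\E D_j(t,y)=A_j(t,y)+c_j(t)+r_j(t,y),\qquad r_j=r_j^1+r_j^2+r_j^3,
\]
where, with the particles $Y_i$ of Lemma~\ref{lem:exchange},
\begin{align*}
A_j(t,y)&=\sum_iw_{ij}\,\E\big[\sigma_{ij}(Y_i,y)\cdot\nabla_iG_t(X^{i\leftarrow Y_i})\big]\\
&=\sum_iw_{ij}\int\sigma_{ij}(z,y)\cdot\nabla V_i(t,z)\,f_i(t,\rd z),\\
c_j(t)&=-\sum_iw_{ij}\,\E\big[\sigma_{ij}(X_i,X_j)\cdot\nabla_iG_t(X)\big],\\
r_j^1(t,y)&=\E\sum_iw_{ij}\big(\sigma_{ij}(X_i,y)-\sigma_{ij}(X_i,X_j)\big)\cdot\big(\nabla_iG_t(X^{j\leftarrow y})-\nabla_iG_t(X)\big),\\
r_j^2(t,y)&=\sum_iw_{ij}\,\E\big[\sigma_{ij}(X_i,y)\cdot\nabla_iG_t(X)\big]-A_j(t,y),\\
r_j^3(t,y)&=\E\big[\Xi_j(t,y)\cdot\nabla_jG_t(X^{j\leftarrow y})\big].
\end{align*}
Lemma~\ref{lem:exchange}, \eqref{eqn:G} and admissibility give $|r_j^2|+|r_j^3|\le C_T\sqrt\kappa\,\theta_j\Gamma_t$. The Cauchy--Schwarz inequality gives
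\[
|r_j^1(t,y)|^2\le4L^2\kappa\ \E\sum_{i\ne j}\big|\nabla_iG_t(X^{j\leftarrow y})-\nabla_iG_t(X)\big|^2 .
\]
Let $\mathsf P_j^z$ be the path law of the diffusion with drift $b_j^f$ started at $z$. Put $R_j(y)=\int_0^Tr_j(t,y_t)\,\rd t$ for a path $y$. The last two bounds and \eqref{eqn:QV} yield
\begin{equation}\label{eqn:R}
\sup_z\|R_j\|_{L^2(\mathsf P_j^z)}\le C_T\sqrt\kappa\,\theta_j .
\end{equation}

\emph{Step 4: summation.} The constant $c_j$ does not contribute to \eqref{eqn:exact}, since $\gamma_j$ has mass zero. By the definition of $\beta$,
\[
\sum_j\langle A_j,\gamma_j\rangle=\sum_i\langle\beta_i[\gamma]\cdot\nabla V_i,f_i\rangle .
\]
So the sum of \eqref{eqn:exact} over $j$ equals
\begin{equation}\label{eqn:two_terms}
\sum_j\int_0^T\langle\beta_j[\gamma]\cdot\nabla V_j,\gamma_j\rangle\,\rd t-\sum_j\int_0^T\langle r_j,\gamma_j\rangle\,\rd t .
\end{equation}
Let $m_j=\sup_{t\le T}\|\beta_j[\gamma(t)]\|_\infty\le2L$. Lemma~\ref{lem:flow} and admissibility give $\sum_j\theta_jm_j\le C_T\varepsilon$. By \eqref{eqn:G} and Lemma~\ref{lem:flow}, the first sum in \eqref{eqn:two_terms} is at most $C_T\varepsilon\max_jm_j\le C_T\varepsilon^2/\min_i\theta_i$ in absolute value.

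For the second sum, let $\mathsf Q_j^z$ be the path law with drift $b_j^g$ started at $z$. Girsanov's formula gives
\[
\Big\|\frac{\rd\mathsf Q_j^z}{\rd\mathsf P_j^z}-1\Big\|_{L^2(\mathsf P_j^z)}^2\le e^{Tm_j^2/2}-1\le C_Tm_j^2 .
\]
Moreover,
\[
\int_0^T\langle r_j,\gamma_j\rangle\,\rd t=\int\langle R_j,\mathsf P_j^z\rangle\,\gamma_j(0,\rd z)+\int\langle R_j,\mathsf Q_j^z-\mathsf P_j^z\rangle\,g_j(0,\rd z).
\]
By \eqref{eqn:R}, this is at most $C_T\sqrt\kappa\,\theta_j(\|\gamma_j(0)\|+m_j)$ in absolute value. Summing over $j$ gives $C_T\sqrt\kappa\,\varepsilon$, which completes the proof.
\end{proof}

\appendix

\section{Stable steady states}\label{sec:steady}

We treat finite networks and graphons together. Lemma~\ref{lem:flow} and its proof apply to both. For a family of vector fields, $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are formed from the supremum norms in $z$. In both settings,
\[
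\|\beta[\gamma]\|_1\le2L\|\gamma\|_1,\qquad\|\beta[\gamma]\|_\infty\le L\|\gamma\|_\infty .
\]
For graphons we also have $\|\beta[\gamma]\|_\infty\le L\|\gamma\|_1$. In that case (G) follows from the same condition in $\|\cdot\|_1$: the drifts converge uniformly, and Duhamel's formula with Lemma~\ref{lem:one} applies to each label.

\subsection{From a steady state to contraction}

\begin{lem}\label{lem:propagator}
Suppose there is a stable steady state, and let $0<\lambda'<\lambda$. Let $f,g$ be two solutions. Let $\gamma$ have components of mass zero and solve
\begin{equation}\label{eqn:linear}
\partial_t\gamma+\nabla\cdot\big(b^f\gamma+g\,\beta[\gamma]+J\big)=\Delta\gamma .
\end{equation}
Then, with $C_1$ depending only on $d,L,\eta,C_0,\lambda,\lambda'$,
\[
\|\gamma(t)\|_1\le C_1e^{-\lambda't}\|\gamma(0)\|_1+C_1\int_0^t\big(1+(t-s)^{-1/2}\big)e^{-\lambda'(t-s)}\|J(s)\|_1\,\rd s .
\]
\end{lem}

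\begin{proof}
Let $U_{s,t}$ be the propagator of \eqref{eqn:linear} with $J=0$, and let $U^0_{s,t}$ be the one for $f=g=f^*$. Operator norms refer to $\|\cdot\|_1$. Duhamel's formula, Lemma~\ref{lem:one} and Gr\"onwall's lemma give
\[
\|U_{s,t}\|\le C_{t-s},\qquad\|U_{s,t}\nabla\cdot J\|_1\le C_{t-s}(t-s)^{-1/2}\|J\|_1 .
\]
The equations for $U$ and $U^0$ differ by the divergence of $\beta[f-f^*]\gamma+(g-f^*)\beta[\gamma]$. By (G), this has norm at most $3L\eta(s)\|\gamma\|_1$ after time $s$. Hence $\|U_{s,s+T}-U^0_{s,s+T}\|\le C_T\,\eta(s)$.

Choose $T$ with $C_0e^{-\lambda T}\le\frac12e^{-\lambda'T}$, and then $s_0$ with $C_T\eta(s_0)\le\frac12e^{-\lambda'T}$. By (L), $\|U_{s,s+T}\|\le e^{-\lambda'T}$ for $s\ge s_0$. Iterating gives $\|U_{s,t}\|\le C_1e^{-\lambda'(t-s)}$ for all $s\le t$. Duhamel's formula finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(1)]
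Apply Lemma~\ref{lem:propagator} to \eqref{eqn:difference}.
\end{proof}

\subsection{Dense networks}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}(2)]
We identify families indexed by $[N]$ with step families on $[0,1]$. Let $\beta^N$ and $\beta$ be the operators for $w^N$ and $w$. Approximate $\sigma$ uniformly by finite sums of products, and recall that the cut norm is equivalent to the $L^\infty\to L^1$ operator norm. This gives
\begin{equation}\label{eqn:cut}
\|(\beta^N-\beta)[\gamma]\|_1\le o(1)\,\|\gamma\|_\infty\qquad(N\to\infty),
\end{equation}
uniformly in $\gamma$. Let $f^N$ and $f$ be the solutions for $w^N$ and $w$ with the same initial data, and let $b^N$ and $b^f$ be their drifts. The proof of Lemma~\ref{lem:flow}, with \eqref{eqn:cut} as a source term, shows that for fixed $T$, uniformly in the data,
\begin{equation}\label{eqn:finite_time}
\sup_{t\le T}\big(\|f^N-f\|_1+\|b^N-b^f\|_1\big)=o(1).
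\end{equation}

\emph{Stability implies (c).} Fix $T$. Let $g^N,g$ be a second such pair of solutions, and put
\[
\gamma=(g^N-f^N)/\|g^N(0)-f^N(0)\|_1 .
\]
Write $\gamma=\gamma'+\gamma''$, where $\gamma'$ starts from $\gamma(0)$ and solves, label by label, the linear Fokker--Planck equation with drift $b^N$. By Lemma~\ref{lem:one}, $\|\gamma'(t)\|_1\le Ce^{-\lambda_0t}$.

The part $\gamma''$ starts from zero and is driven by the source $-\nabla\cdot(g^N\beta^N[\gamma])$. Since $\|\beta^N[\gamma]\|_\infty\le L\|\gamma\|_1\le C_T$, Lemma~\ref{lem:one} gives $\|\gamma''\|_\infty\le C_T$ on $[0,T]$. Moreover, $\gamma''$ solves \eqref{eqn:linear} for the graphon solutions $f,g$, with
\[
J=g^N\beta^N[\gamma']+(b^N-b^f)\gamma''+(g^N-g)\beta^N[\gamma'']+g\,(\beta^N-\beta)[\gamma''].
\]
By \eqref{eqn:cut} and \eqref{eqn:finite_time}, $\|J(s)\|_1\le Ce^{-\lambda_0s}+o(1)$. Lemma~\ref{lem:propagator} yields
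\[
\limsup_{N\to\infty}\bar\alpha_N(T)\le Ce^{-\lambda_0T}+CC_1\int_0^T\big(1+(T-s)^{-1/2}\big)e^{-\lambda'(T-s)-\lambda_0s}\,\rd s .
\]
The right side tends to zero as $T\to\infty$, so (c) holds.

By Lemma~\ref{lem:propagator}, the graphon flow contracts exponentially. By \eqref{eqn:finite_time}, $f^N$ departs from that flow by $o(1)$ over each unit time interval. Summing these errors gives $\sup_t\|f^N(t)-f(t)\|_1=o(1)$.

\emph{Condition (b) implies stability.} Let $f,g$ solve the graphon equation. At time $1$ they have densities in $L^1([0,1]\times\T^d)$, and so are limits in $\|\cdot\|_1$ of step families. By \eqref{eqn:finite_time}, (b) and Lemma~\ref{lem:flow}, there are $C_0,\lambda>0$ with
\begin{equation}\label{eqn:graphon_contraction}
\|g(t)-f(t)\|_1\le C_0e^{-\lambda t}\|g(0)-f(0)\|_1\qquad\text{for all }t\ge0 .
\end{equation}
Banach's fixed point theorem gives a steady state $f^*$ that attracts all solutions uniformly in $\|\cdot\|_1$. Hence (G) holds.

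For (L), by truncation we may assume $\|\gamma(0)\|_\infty<\infty$. Write $\gamma_\xi(0)=a_\xi(p_\xi-q_\xi)$, with probability measures $p_\xi,q_\xi$ and bounded $a_\xi\ge0$. For small $s>0$, let $g$ and $f$ start from $(1-sa)f^*+sap$ and $(1-sa)f^*+saq$. On bounded time intervals, both stay within $O(s)$ of $f^*$ in $\|\cdot\|_\infty$, by the proof of Lemma~\ref{lem:flow}. The quotient $(g-f)/s$ solves \eqref{eqn:linear} with $J=0$ and initial value $\gamma(0)$. As in the proof of Lemma~\ref{lem:propagator}, it converges as $s\to0$ to the solution of the equation in (L). So (L) follows from \eqref{eqn:graphon_contraction}.
\end{proof}

\subsection{The Kuramoto model and other examples}

\begin{proof}[Proof of Corollary~\ref{cor:Kuramoto}]
Choose $q\in[1/2,1)$ with $1-K/(2q)>\lambda$. Let $|W|$ be the matrix $(|w_{ij}|)$, and define the row vectors
\[
\theta^0=\mathbf 1_I+N^{-1}\mathbf 1,\qquad\theta=\sum_{n\ge0}q^n\,\theta^0|W|^n .
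\]
Then $\theta|W|\le q^{-1}\theta$, so $\theta$ is admissible. Also $\theta_i\ge1$ on $I$, and $|\theta|\le(|I|+1)/(1-q)$. By Theorems~\ref{thm:criterion}(1) and~\ref{thm:all_times}, it suffices to show that the uniform law is a stable steady state, with rate $1-K/(2q)$ and data independent of the network.

For (G), we use a Fourier energy of the kind introduced by Dietert \cite{Dietert}. Let $z_{i,n}=\int e^{\mathrm inx}f_i(\rd x)$ and $h_i=K\sum_jw_{ij}e^{\mathrm ia_{ij}}z_{j,1}$. Then
\[
\dot z_{i,n}=(\mathrm in\omega_i-n^2)z_{i,n}+\frac n2\big(h_iz_{i,n-1}-\bar h_iz_{i,n+1}\big).
\]
Put $\mathcal E_i=\sum_{n\ge1}|z_{i,n}|^2/n$. The drift is bounded, so $f_i(1)$ has a bounded density and $\mathcal E_i(1)\le C$. In the derivative of $\mathcal E_i$ the coupling terms telescope, leaving
\begin{equation}\label{eqn:energy}
\dot{\mathcal E}_i=-2\sum_{n\ge1}n|z_{i,n}|^2+\operatorname{Re}(h_i\bar z_{i,1})\le-2\mathcal E_i+K\max_j\mathcal E_j .
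\end{equation}
Hence $\max_i\mathcal E_i(t)\le Ce^{-(2-K)t}$ for $t\ge1$, and the fields $h_i$ decay exponentially. Duhamel's formula and Lemma~\ref{lem:one} give (G).

In the linearized equation, only the first harmonics interact. They satisfy
\[
\dot z_{i,1}=(\mathrm i\omega_i-1)z_{i,1}+\frac K2\sum_jw_{ij}e^{\mathrm ia_{ij}}z_{j,1},
\]
so $\sum_i\theta_i|z_{i,1}|$ decays at rate at least $1-K/(2q)$. The remaining part of $\gamma_i$ solves the heat equation with drift $\omega_i$, and decays faster. This is (L).

Now let $K>2$, $\omega_i=a_{ij}=0$, and let $(w_{ij})$ be stochastic. Let $p_r$ be the law with density proportional to $e^{Kr\cos x}$. The function $r\mapsto\langle\cos,p_r\rangle$ is bounded by $1$ and has slope $K/2>1$ at the origin, so it has a positive fixed point $r$. Then $f_i\equiv p_r$ is a steady state, and so is the uniform law. Start the agents independently from either of them. By Lemma~\ref{lem:exchange}, the law of $X_i(t)$ is within $C_t\sqrt\kappa$ of the chosen steady state. Letting $\kappa\to0$ at a fixed large $t$ contradicts any bound $Ce^{-\lambda t}$.
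\end{proof}

\begin{rmk}[Further examples]\label{rmk:examples}
\leavevmode
\begin{itemize}
\item[(i)] Let $\sigma_{ij}(x,y)$ and $\mu_i(x)$ be divergence-free in $x$, as for bounded vortex kernels. The uniform law is then invariant for every drift $b_i^f$, and the interaction drops out of the linearized equation. So (G) and (L) follow from Lemma~\ref{lem:one}, on every network and at every interaction strength.

\item[(ii)] For a constant kernel $w$, all labels feel the same drift, and the average of $f_\xi$ over $\xi$ solves the ordinary McKean--Vlasov equation. The same holds for the linearized equation. By Lemma~\ref{lem:one}, it suffices to check (G) and (L) for these averages.

\item[(iii)] Let $\mu=0$ and $\sigma(x,y)=-K\sin(y-x)$ with $K>0$. For $w\equiv1/2$, the average has $h=-\frac K2z_1$. The identity in \eqref{eqn:energy} gives $\dot{\mathcal E}\le-2\mathcal E$, and the linearized first harmonic decays at rate $1+K/4$. So the uniform state is stable for all $K$. For the complete bipartite kernel, rotating one side by half a turn gives the attractive model with strength $K/2$, which has several steady states when $K>4$.
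\end{itemize}
\end{rmk}

\begin{rmk}[Optimality of the rate]\label{rmk:optimal}
Take the Kuramoto model with $0<K<2$, $\omega_i=a_{ij}=0$, $w_{ij}=1/N$ for $i\ne j$, and $\theta\equiv1$. Put $S=N^{-1/2}\sum_je^{\mathrm ix_j}$. The invariant measure $\pi$ has density proportional to $e^{K|S|^2/2}$ with respect to the uniform measure $\pi_0$.

Under $\pi_0$, the vector $S\in\R^2$ is asymptotically Gaussian with covariance $\frac12\mathrm{Id}$, and $\E e^{a|S|^2}\le(1-a)^{-1}$ for $0\le a<1$. So $\operatorname{Re}S$ is asymptotically Gaussian with variance $1/2$ under $\pi_0$ and with variance $1/(2-K)$ under $\pi$, and its moments converge. The function $F=|\sum_j\cos x_j|$ has $[F]\le2$, and therefore $\W(\pi,\pi_0)\ge c\sqrt N$ for large $N$. This is of order $N\sqrt\kappa$. Disjoint unions of such graphs give the same order when the number of agents is much larger than the degree.
\end{rmk}

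\end{document}
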